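\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\bigast}{\mathop{\mbox{\Large$\ast$}}}

\title{Groups of type $FP$ via amalgamated free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brown and Leary used graphical small cancellation to construct an
uncountable family of groups of type $FP$. We give a short proof of their
main theorem by showing that the groups involved split as star-shaped
graphs of groups. The splitting identifies their acyclic kernels as free
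products of copies of a single group, and it allows the presentation complex
of Higman's group to replace their specially constructed 2-complex.
\end{abstract}

\section{Introduction}

A group of type $FP$ need not be finitely presented. Bestvina and Brady
proved this using Morse theory on CAT(0) cubical complexes~\cite{bb}, and
Leary extended their method to obtain continuously many such
groups~\cite{fpg}. Brown and Leary then found a construction without Morse
theory~\cite{bl}. (Another recent method, due to Bartholdi and
Mikhailov~\cite{bm}, embeds any countable group in a group of type $FP_n$,
but it gives no bound on cohomological dimension.)

The main theorem of~\cite{bl} concerns a family of groups $H(S)$ and
surjections between them. It says that the kernels are acyclic and that they
avoid certain subgroups. In~\cite{bl}, the first statement is proved by
applying Gromov's graphical small cancellation
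theory~\cite{gromov,ollivier,gruber} and comparing two Cayley complexes
inside a 3-complex. The second is proved by a case analysis of Dehn
reductions. We know of no other earlier proof.

Here we replace both arguments by one change of generators. The generators
of $H(S)$ are the edges of a graph. Along an unbranched path
$a_1,\ldots,a_k$ they enter the relators only through the words
$a_1^n\cdots a_k^n$, and for $k\geq 2$ these words are freely independent.
Taking them as new generators puts the relators for different values of $n$
into different factors of a free product. The theorem then follows from
basic facts about amalgams.

We now give precise statements. A \emph{cycle} in a graph will always be an
embedded one. A \emph{complex} will mean a finite connected CW-complex $K$
of dimension exactly two, whose 1-skeleton $K^1$ is a simplicial graph and
whose 2-cells, called \emph{polygons}, are attached along cycles. We write
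$l_P$ for the length of the boundary $\partial P$ of a polygon, and $g$ for
the girth of $K^1$. The following is~\cite[Defn.~1.1]{bl}.

\begin{definition}\label{defn:spec}
A complex $K$ is \emph{spectacular} if
\begin{enumerate}
\item[(a)] distinct vertices of valence at least three are at distance at
least 5;
\item[(b)] $g\geq 13$, and $l_P>2g$ for every polygon $P$;
\item[(c)] for polygons $P\neq Q$, every component of
$\partial P\cap\partial Q$ has fewer than $\min\{l_P,l_Q\}/6$ edges;
\item[(d)] $K$ is acyclic.
\end{enumerate}
\end{definition}

Fix a complex $K$ and an infinite set $Z\subseteq\zz-\{0\}$. For an edge
path $p=(a_1,\ldots,a_k)$, put $p[n]=a_1^n\cdots a_k^n$. For $S\subseteq Z$,
the group $H(S)$ is generated by the directed edges of $K$, with opposite
edges inverse to each other. Its relators are
\[
\partial P[n]\quad(n\in Z-S,\ P\text{ a polygon}),\qquad\quad
c[n]\quad(n\in S,\ c\text{ a cycle in }K^1).
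\]
The graphical form of this presentation is recalled in
Section~\ref{sec:background}. For $S\subseteq T\subseteq Z$ the relators of
$H(S)$ hold in $H(T)$, so the identity on generators defines a surjection
$H(S)\to H(T)$. Denote its kernel by $K_{S,T}$. Let $H_P(S)\leq H(S)$ be the
subgroup generated by the edges of a polygon $P$. It is the image of the
group
\[
H_P=\langle\,\text{edges of }P\;:\;\partial P[n],\ n\in Z\,\rangle .
\]

\begin{theorem}[{Brown--Leary~\cite[Thm.~1.2]{bl}}]\label{thm:main}
Let $K$ be spectacular.
\begin{enumerate}
\item For every $S\subseteq Z$, the graphical presentation of $H(S)$
satisfies $C'(1/6)$.
\item For $S\subsetneq T\subseteq Z$, the group $K_{S,T}$ is non-trivial
and acyclic.
\item For such $S,T$ and every polygon $P$, we have
$K_{S,T}\cap H_P(S)=1$, so that $H(S)\to H(T)$ restricts to an isomorphism
$H_P(S)\cong H_P(T)$.
\end{enumerate}
\end{theorem}

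Part~1 is a direct check, and we shall not use it. Parts 2 and~3 come from a
sharper statement with a weaker hypothesis. The \emph{core} of $K^1$ is the
graph left after repeatedly deleting vertices of valence one; it contains
every cycle. Call $K$ \emph{subdivided} if the core is obtained from a graph
$\Lambda$ without loops by dividing each edge into two or more edges. We
allow $\Lambda$ to have multiple edges.

\begin{theorem}\label{thm:structure}
Let $K$ be a subdivided complex. For $S\subsetneq T\subseteq Z$, the group
$K_{S,T}$ is the free product of a non-empty family of copies of $\pi_1(K)$.
For every $S\subseteq Z$ and every polygon $P$, the map $H_P\to H(S)$ is
injective.
\end{theorem}

Call $K$ \emph{admissible} if it is subdivided, aspherical, acyclic and not
simply connected. We shall see that spectacular complexes are admissible, so
the next two results include~\cite[Prop.~1.3 and Cor.~1.4]{bl}. Suppose that
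each $H_P$ is embedded in a group $G_P$ of type $F$, and let $G(S)$ be
obtained from $H(S)$ by amalgamating each $G_P$ along $H_P$.

\begin{proposition}\label{prop:main}
If $K$ is admissible then $G(\emptyset)$ is of type $F$, and for
$S\subsetneq T\subseteq Z$ the natural surjection $G(S)\to G(T)$ has
non-trivial acyclic kernel.
\end{proposition}

\begin{corollary}\label{cor:main}
If $K$ is admissible then the groups $G(S)$ are of type $FP$ and fall into
continuously many isomorphism types. The group $G(S)$ is finitely presented
exactly when $S$ is finite, and it embeds in a finitely presented group
exactly when $S$ is recursively enumerable. If every $G_P$ has geometric
dimension two, then so does $G(\emptyset)$, and every $G(S)$ has
cohomological dimension two.
\end{corollary}

In~\cite{bl} a spectacular complex is found using the geometry of
$PGL(2,q)$ and a homology calculation. For Corollary~\ref{cor:main} this is
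no longer needed, because admissible complexes are easy to come by.

Our splitting has two precursors. When $P$ is a square and $Z=\zz-\{0\}$,
the splitting of $H_P$ amounts to the familiar description of the kernel of
$F_2\times F_2\to\zz$ as a double of the free group $F_2$; see~\cite{bbms}
for such doubles. Also, in~\cite{fpg} copies of the fundamental group of the
input complex occur as stabilizers of branch vertices, at heights outside
$S$. The free factors $\pi_1(K)$ below are their algebraic counterparts.

Section~\ref{sec:background} contains background material. Theorems
\ref{thm:main} and~\ref{thm:structure} are proved in
Section~\ref{sec:split}. In Section~\ref{sec:graphgp} we deduce
Proposition~\ref{prop:main} and Corollary~\ref{cor:main}, following the
arguments of~\cite{bl}. Section~\ref{sec:complex} supplies an example, and
Section~\ref{sec:remarks} comments on the hypotheses.

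\section{Background}\label{sec:background}

A group is \emph{of type $F$} if it has a finite Eilenberg--Mac~Lane space,
and \emph{acyclic} if that space, finite or not, has the homology of a
point. It is \emph{of type $FP$} if the trivial module $\zz$ has a finite
resolution by finitely generated projective modules. By taking wedges, one
sees that a free product of acyclic groups is acyclic.

For a subgraph $\Delta\subseteq K^1$ and $n\neq0$, form a labelled graph
$\Delta[n]$ by replacing each edge $a$ by a path of length $|n|$ that spells
$a^n$. The \emph{graphical presentation} of $H(S)$ is the disjoint union of
the graphs $\partial P[n]$ for $n\in Z-S$ and $K^1[n]$ for $n\in S$. The
words around its cycles are the relators of $H(S)$. A \emph{piece} is a
reduced word that labels paths starting at two different vertices of this
union. The condition $C'(1/6)$ says that each piece has length less than one
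sixth of the girth of every component in which it occurs.

We need small cancellation theory only in its classical form, and only for
one finite presentation. For the following theorem see~\cite{lyndon,cch}
and~\cite[Thm.~V.4.4]{lynsch}.

\begin{theorem}\label{thm:classical}
Consider a $C'(1/6)$ presentation whose relators are cyclically reduced, are
not proper powers, and are distinct up to cyclic permutation and inversion.
Its presentation complex is aspherical. Any non-empty reduced word
representing the identity contains more than half of a cyclic permutation of
a relator or of its inverse.
\end{theorem}

We also use two standard topological facts. Identifying all the vertices of
a complex $K$ gives a space homotopy equivalent to a wedge of $K$ and some
circles. By a theorem of Whitehead~\cite[Thm.~II.7.3]{brobook}, a union of
two Eilenberg--Mac~Lane complexes is aspherical if their intersection is an
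Eilenberg--Mac~Lane subcomplex that is $\pi_1$-injective in each.

Suppose that for each $i$ in a finite set $I$, a group $E_i$ is embedded
both in a group $C$ and in a group $D_i$. The \emph{star} with \emph{centre}
$C$ and \emph{arms} $E_i\leq D_i$ is the group $G$ obtained from $C$ by
amalgamating each $D_i$ along $E_i$. The groups $C$ and $D_i$ embed in $G$.
The next lemma is routine Bass--Serre theory; part~2 is proved using
covering spaces in~\cite[Prop.~4.2]{bl}.

\begin{lemma}\label{lem:star}
Let $G$ be a star as above.
\begin{enumerate}
\item If $J\subseteq I$ and $C'\leq C$ contains $E_j$ for all $j\in J$, then
the star with centre $C'$ and arms indexed by $J$ embeds in $G$.
\item Let $N$ be a normal subgroup of $C$ meeting each $E_i$ trivially, and
let $\overline G$ be the star with centre $C/N$ and the same arms. The
kernel $M$ of $G\to\overline G$ is the free product of a non-empty family of
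conjugates of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $E\leq C'\leq C$, then a reduced word in $C'*_ED$ remains reduced in
$C*_ED$, so the first amalgam embeds in the second. Adding the arms one at a
time gives part~1.

Since $C/N$ and $D_i$ embed in $\overline G$, we have $M\cap C=N$ and
$M\cap D_i=1$. So $M$ acts on the Bass--Serre tree of $G$ with trivial edge
stabilizers, and its vertex stabilizers are conjugates of $N$ or are
trivial. Hence $M$ is the free product of a free group and one stabilizer
from each orbit of vertices~\cite[I.5.4]{serre}. The projection onto this
free group kills all vertex stabilizers. But they generate $M$, since $M$ is
the normal closure of $N$. Thus the free group is trivial.
\end{proof}

\section{Using vertices of valence two}\label{sec:split}

Let $K$ be subdivided. We call the vertices of $\Lambda$ \emph{nodes} and
its edges \emph{arcs}, and we orient each arc. Thus an arc $b$ is a path
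$(a_1,\ldots,a_k)$ in $K^1$ with $k\geq2$ and with distinct ends. Changing
the starting point of a cycle $c$ only conjugates $c[n]$. So we may read
every cycle from a node, and it is then a word in the arcs.

For each arc $b$ and each $n\in Z$ take a new symbol $b_n$. For a cycle $c$,
let $c_n$ be the corresponding word in the symbols $b_n$. Define
\[
\Pi_n(S)=
\begin{cases}
\langle\, b_n\ (b\text{ an arc})\;:\;(\partial P)_n\ (P\text{ a polygon})
\,\rangle & \text{if } n\in Z-S,\\
\langle\, b_n\ (b\text{ an arc})\;:\;c_n\ (c\text{ a cycle})\,\rangle
& \text{if } n\in S,
\end{cases}
\]
and put
\[
C(S)=F_0*\bigast_{n\in Z}\Pi_n(S),
\]
where $F_0$ is the free group on the edges outside the core, if there are
any. For each arc $b$, let $D_b$ be the free group on the edges of $b$, and
let $E_b$ be the free group on $\{b_n:n\in Z\}$. Map $E_b$ to $C(S)$ by
$b_n\mapsto b_n$, and to $D_b$ by $b_n\mapsto b[n]$.

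\begin{proposition}\label{prop:split}
Both maps are injective, and $H(S)$ is the star with centre $C(S)$ and arms
$E_b\leq D_b$.
\end{proposition}

\begin{proof}
Define a homomorphism $\rho$ from $\Pi_n(S)$ to the free group on the nodes
by $\rho(b_n)=u^{-1}v$, where $b$ runs from $u$ to $v$. This is well
defined, because the product around any cycle telescopes. Since $u\neq v$,
the element $b_n$ has infinite order in $\Pi_n(S)$. For fixed $b$ the
elements $b_n$ lie in different free factors of $C(S)$, so $E_b\to C(S)$ is
injective.

Now take a non-empty reduced word in $E_b$ and substitute
$a_1^n\cdots a_k^n$ for each $b_n$. Two powers of the same letter become
adjacent only in a subword $b_mb_n^{-1}$ or $b_m^{-1}b_n$. There $m\neq n$,
so they merge into a non-trivial power $a_k^{m-n}$ or $a_1^{n-m}$. As
$k\geq 2$, no power takes part in two such mergers. The result is a
non-empty reduced word, so $E_b\to D_b$ is injective.

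The star is generated by the edges of $K$ and the symbols $b_n$, subject to
the relations of the groups $\Pi_n(S)$ and the relations $b_n=b[n]$.
Eliminating the $b_n$ turns each $c_n$ into $c[n]$, and leaves the defining
presentation of $H(S)$.
\end{proof}

\begin{proof} (of Theorem~\ref{thm:structure})
Choose a maximal tree $\tau$ in $\Lambda$, and let $F_\tau$ be the free
group on its arcs. The free group on all the arcs is
$\pi_1(\Lambda)*F_\tau$, where the first factor consists of the words spelt
by loops at a base node. Each cycle spells a conjugate of an element of
$\pi_1(\Lambda)$. Killing the polygon boundaries turns this factor into
$\pi_1(K)$, while killing all the cycles makes it trivial. Hence
\begin{equation}\label{eq:pin}
\Pi_n(S)\cong\pi_1(K)*F_\tau\quad\text{for } n\in Z-S,\qquad\quad
\Pi_n(S)\cong F_\tau\quad\text{for } n\in S.
\end{equation}
It follows that $C(S)\cong A*C(T)$, where $A$ is the free product of copies
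of $\pi_1(K)$ indexed by $T-S$, and that the natural map $C(S)\to C(T)$ is
the one that kills $A$. Let $N$ be its kernel. We apply
Lemma~\ref{lem:star}(2) twice. Viewing $A*C(T)$ as a star with centre $A$
and one arm $1\leq C(T)$, we see that $N$ is a free product of copies of
$A$. Since each $E_b$ embeds in $C(T)$, we have $N\cap E_b=1$. So by
Proposition~\ref{prop:split}, $K_{S,T}$ is a free product of copies of $N$.
All of these families are non-empty, which proves the first claim.

For the second claim, note that $P$ is itself a subdivided complex, with
nodes and arcs inherited from $K$, and that $H_P$ is its group
$H(\emptyset)$. By Proposition~\ref{prop:split}, $H_P$ is a star with centre
$\bigast_{n\in Z}\Pi_n^P$ and with arms $E_b\leq D_b$ for the arcs of $P$.
Here $\Pi_n^P$ is generated by the $b_n$ for these arcs, with the single
relator $(\partial P)_n$.

Let $v_1,\ldots,v_r$ be the nodes of $P$ in cyclic order. Then $\Pi_n^P$ is
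free on $r-1$ of its generators. Up to inversion, the composite of
$\Pi_n^P\to\Pi_n(S)$ with $\rho$ sends these to
$v_1^{-1}v_2,\ldots,v_{r-1}^{-1}v_r$. These elements are freely independent,
because together with $v_1$ they form a basis for the free group on the
distinct nodes $v_1,\ldots,v_r$. So $\Pi_n^P$ embeds in $\Pi_n(S)$ for each
$n$. Hence the centre of $H_P$ embeds in $C(S)$, and $H_P$ embeds in $H(S)$
by Lemma~\ref{lem:star}(1).
\end{proof}

\begin{proposition}\label{prop:admissible}
Every spectacular complex $K$ is admissible.
\end{proposition}

\begin{proof}
By~(b) there are cycles of different lengths, so the core is not a circle.
Its vertices of valence at least three therefore cut it into paths. Those
with distinct ends have length at least 5, by~(a). Any other is a cycle, of
length at least 13, and we cut it again near its middle. Thus $K$ is
subdivided.

Identifying the vertices of $K$ gives the presentation complex for
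$\langle\,\text{edges}:\text{polygon boundaries}\,\rangle$. No edge occurs
twice in a relator. So no relator is a proper power, and every piece is a
path common to two different polygons. By~(c), Theorem~\ref{thm:classical}
applies. Hence a wedge of $K$ and some circles is aspherical, and so is its
retract $K$. A shortest cycle has length $g<l_P/2$ for every $P$, so by the
same theorem it is not null-homotopic. Finally, $K$ is acyclic by~(d).
\end{proof}

\begin{proof} (of Theorem~\ref{thm:main})
By Proposition~\ref{prop:admissible}, $K$ is subdivided and $\pi_1(K)$ is a
non-trivial acyclic group. So part~2 follows from
Theorem~\ref{thm:structure}. Part~3 does too, because the composite
$H_P\to H(S)\to H(T)$ is injective.

For part~1, let $w=x_1^{m_1}\cdots x_r^{m_r}$ be a piece occurring in a
component $\Delta[n]$, where the $x_i$ are directed edges, $m_i>0$ and
$x_{i+1}\neq x_i^{\pm1}$. Then $m_i\leq|n|$, with equality for $1<i<r$. If
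$r\leq2$ then $w$ has length at most $2|n|$, which suffices because
$\Delta[n]$ has girth at least $13|n|$.

If $r\geq3$ then $|n|=m_2$. Moreover, $x_1$ ends where $x_2$ begins if
$n>0$, and begins where $x_2$ ends if $n<0$. These cannot both happen in a
simplicial graph, so $w$ determines $n$. It also determines its own position
in $K^1[n]$, since $x_2^{|n|}$ can be read there in only one place. So two
occurrences of $w$ lie in different components with the same $n$. These must
be $\partial P[n]$ and $\partial Q[n]$ with $P\neq Q$, and $w$ labels a path
in $(\partial P\cap\partial Q)[n]$. By~(c) its length is less than
$|n|\min\{l_P,l_Q\}/6$, as required.
\end{proof}

\section{Graphs of groups}\label{sec:graphgp}

In this section $K$ is admissible. The passage from $H(S)$ to $G(S)$
in~\cite[Sec.~4]{bl} uses two further consequences of small cancellation.
Both can be read off from the splitting.

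\begin{lemma}\label{lem:aspherical}
The presentation complexes $X$ for $H(\emptyset)$ and $X_P$ for $H_P$ are
aspherical.
\end{lemma}

\begin{proof}
Add to $X$ the generators $b_n$ and the relations $b_n=b[n]$, and then
rewrite each relator $\partial P[n]$ as $(\partial P)_n$. The first step is
a family of elementary expansions and the second is a homotopy of attaching
maps, so the homotopy type is unchanged. The new complex is the union of the
presentation complex for $C(\emptyset)$ and, for each arc $b$, the
presentation complex for
\[
\langle\, a_1,\ldots,a_k,\ b_n\ (n\in Z)\;:\;b_n=b[n]\ (n\in Z)\,\rangle .
\]
The complex for each $\Pi_n(\emptyset)$ is obtained from
$\Lambda\cup\{\text{polygons}\}\simeq K$ by identifying the nodes. So the
complex for $C(\emptyset)$ is homotopy equivalent to a wedge of circles and
copies of $K$, and is aspherical. The complex for $b$ collapses to a rose.
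It meets the rest in the rose on the $b_n$, which is $\pi_1$-injective on
both sides by Proposition~\ref{prop:split}. Now apply Whitehead's theorem to
one arc at a time. The same argument applies to $X_P$, with the disc $P$ in
place of $K$.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $c$ be a cycle that is not null-homotopic in $K$, and let $n\neq 0$.
Then $c[n]=1$ in $H(S)$ if and only if $n\in S$.
\end{lemma}

\begin{proof}
If $n\in S$ then $c[n]$ is a relator. If $n\in Z-S$ then $c[n]=c_n$ is
conjugate to a non-trivial element of the factor $\pi_1(K)$
in~\eqref{eq:pin}, and $\Pi_n(S)$ embeds in $H(S)$. If $n\notin Z$, replace
$Z$ by $Z\cup\{n\}$. This replaces $H(S)$ by a quotient, in which
$c[n]\neq1$ by the previous case.
\end{proof}

\begin{proof} (of Proposition~\ref{prop:main})
The group $G(S)$ is the star with centre $H(S)$ and arms $H_P\leq G_P$. By
Theorem~\ref{thm:structure} and Lemma~\ref{lem:star}(2), the kernel of
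$G(S)\to G(T)$ is the free product of a non-empty family of copies of
$\pi_1(K)$. So it is non-trivial and acyclic.

The following collapse is taken from~\cite[Prop.~4.4]{bl}. Choose a finite
Eilenberg--Mac~Lane space $Y_P$ for $G_P$ and a cellular map $X_P\to Y_P$
inducing the embedding. Attach its mapping cylinder to $X$ along the
subcomplex $X_P$, for each $P$. By Lemma~\ref{lem:aspherical} and
Whitehead's theorem, the result is an Eilenberg--Mac~Lane space for
$G(\emptyset)$. Each 2-cell $\sigma$ of $X$ lies in just one $X_P$, and so
is a free face of the 3-cell $\sigma\times[0,1]$. Collapsing all of these
3-cells leaves a deformation retract $W$, made of the 1-skeleton of $X$, the
spaces $Y_P$, and the cylinders on the 1-skeleta of the $X_P$. This complex
is finite.
\end{proof}

\begin{proof} (of Corollary~\ref{cor:main})
The kernel of $G(\emptyset)\to G(S)$ is acyclic, so the corresponding cover
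of $W$ is acyclic. Its cellular chain complex is a finite resolution of
$\zz$ by finitely generated free $\zz G(S)$-modules. Hence $G(S)$ is of type
$FP$.

Next we use the invariant introduced in~\cite[Sec.~15]{fpg}. Fix a cycle
$(a_1,\ldots,a_l)$ that is not null-homotopic in $K$. Since $H(S)$ embeds in
$G(S)$, Lemma~\ref{lem:detect} gives
\begin{equation}\label{eq:S}
S=\{\,n\neq0\;:\;a_1^n\cdots a_l^n=1\text{ in }G(S)\,\}.
\end{equation}
A countable group contains only countably many $l$-tuples, so each
isomorphism type arises from only countably many $S$. As $Z$ is infinite,
there are continuously many types.

The group $G(S)$ is obtained from the finitely presented group
$G(\emptyset)$ by adding finitely many relators for each $n\in S$. So it is
finitely presented if $S$ is finite. Conversely, if it is finitely presented
then finitely many of these relators suffice, and $S$ is finite
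by~\eqref{eq:S}. If $S$ is recursively enumerable then $G(S)$ is finitely
generated and recursively presented, so it embeds in a finitely presented
group by Higman's embedding theorem~\cite{hig}. Conversely, the words
representing the identity in a finitely presented group can be enumerated,
so any such embedding enumerates $S$ by~\eqref{eq:S}.

Finally, suppose that each $G_P$ has geometric dimension two. Build $W$
using 2-dimensional spaces $Y_P$, not necessarily finite. Then $W$ and its
acyclic covers are 2-dimensional, which gives the upper bounds. For the
lower bounds, $G(S)$ contains $G_P$, which is finitely generated and not
free, and so has cohomological dimension at least two by Stallings'
theorem~\cite{sta}.
\end{proof}

\section{An admissible 2-complex}\label{sec:complex}

As in~\cite[Sec.~2]{fpg}, we start from Higman's group
\[
\langle\, x_i\ (i\in\zz/4)\;:\;x_{i+1}^{-1}x_ix_{i+1}=x_i^2\,\rangle .
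\]
This group is infinite~\cite{higman}, and its presentation complex is
aspherical and acyclic~\cite{dv}. Triangulate that complex and then divide
every edge in two. The result is an admissible complex $K$ whose polygons
are hexagons.

Take $Z=\zz-\{0\}$, and embed the polygon groups as in~\cite[Sec.~5]{bl}.
Let $G_P$ be the right-angled Artin group of the hexagon $\partial P$: its
generators are the vertices, and adjacent vertices commute. It has a finite
2-dimensional Eilenberg--Mac~Lane space~\cite{davbook}. By the algebraic
argument of Dicks and Leary~\cite[Thm.~1]{dicksleary}, sending the edge from
$u$ to $v$ to $uv^{-1}$ gives an isomorphism from $H_P$ onto the kernel of
the map $G_P\to\zz$ that sends each vertex to~1.

Corollary~\ref{cor:main} now provides continuously many groups of type $FP$
and of cohomological dimension two. For these examples no small cancellation
theory of any kind has been used.

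\section{Closing remarks}\label{sec:remarks}

By Theorem~\ref{thm:structure}, for a subdivided complex the kernels
$K_{S,T}$ are non-trivial and acyclic if and only if $\pi_1(K)$ is. So our
one appeal to classical small cancellation, in
Proposition~\ref{prop:admissible}, verifies a property of $K$ that is also
necessary for Theorem~\ref{thm:main}.

It is suggested in~\cite[Sec.~8]{bl} that condition~(a) of
Definition~\ref{defn:spec} might be weakened at the cost of a harder proof.
We used it only to see that arcs have at least two edges, so
Theorem~\ref{thm:main} holds with 5 replaced by~2.

We have not reproved the existence of spectacular
complexes~\cite[Sec.~7]{bl}. It is not part of Theorem~\ref{thm:main}, and
Section~\ref{sec:complex} does not depend on it.

\end{document}
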